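\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{conj}[lem]{Conjecture}

\def\a{\alpha} \def\b{\beta} \def\g{\gamma} \def\d{\delta}
\def\s{\sigma} \def\ld{\lambda} \def\k{\kappa}
\def\si{\Sigma} \def\O{\Omega} \def\G{\Gamma}
\def\lg{\langle} \def\rg{\rangle}
\def\PSL{{\rm PSL}} \def\PGL{{\rm PGL}} \def\GL{{\rm GL}}
\def\GammaL{{\rm \Gamma L}} \def\PGammaL{{\rm P\Gamma L}}
\def\Aut{{\rm Aut}} \def\Inn{{\rm Inn}} \def\Out{{\rm Out}}
\def\soc{{\rm soc}} \def\fpr{{\rm fpr}} \def\Ent{{\rm Ent}}
\def\C{{\rm C}} \def\Z{{\rm Z}}
\def\ZZ{\mathbb{Z}} \def\FF{\mathbb{F}} \def\EE{\mathbb{E}}
\def\f{\noindent}
\def\qed{\hfill $\Box$\vskip 3mm} \def\demo{\f {\bf Proof}\hskip10pt}

\begin{document}
\begin{center}
{\bf\large On the Burness-Giudici Conjecture for Primitive Groups\\ with Small Point Stabilizers}
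\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a nonregular primitive permutation group of degree $n$, and let $\G$ be the union of its regular suborbits relative to a point $\a$. Burness and Giudici conjectured that if $\G$ is nonempty, then it meets each of its translates. Rizzoli and Thomas recently found counterexamples in three O'Nan-Scott types. We prove that the conjecture holds, in all O'Nan-Scott types, whenever $|G_\a|\le n^{c/\log\log n}$, where $c>0$ is an absolute constant. The existence of a regular suborbit is part of the conclusion: almost every pair of points is a base. For this last property the bound is best possible up to the value of $c$. For most wreath products of basic primitive groups we prove the conjecture under the weaker condition $|G_\a|\le n^c$. The main tool is a bound for the number of elements of small support in an irreducible linear group.
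\end{abstract}

\section{Introduction}
Let $G$ be a transitive permutation group on a finite set $\O$ of size $n$. A {\em base} for $G$ is a subset of $\O$ that is fixed pointwise only by the identity, and $b(G)$ is the least size of a base. The group is regular exactly when $b(G)=1$, so the first interesting case is $b(G)=2$. All logarithms below are to base $2$.

Counting gives $b(G)\ge \log|G|/\log n$. Pyber conjectured that for primitive groups this is correct up to a constant factor. This was proved by Duyan, Halasi and Mar\'oti \cite{DHM}, and Halasi, Liebeck and Mar\'oti \cite{HLM} obtained $b(G)\le 2\log|G|/\log n+24$. Because of the additive constant, such bounds never give $b(G)=2$, however small the point stabilizer is.

When $b(G)=2$, the {\em Saxl graph} $\si(G)$ has vertex set $\O$, and its edges are the bases of size two. It was introduced by Burness and Giudici, who made the following conjecture.

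\begin{conj}{\rm \cite{BG}} \label{BG}
If $G$ is primitive and $b(G)=2$, then any two vertices of $\si(G)$ have a common neighbour.
\end{conj}

Fix $\a\in\O$, and let $\G$ be the union of the regular orbits of $G_\a$. The neighbourhood of $\a^g$ is $\G^g$. Hence the conjecture says that $\G\cap\G^g\ne\emptyset$ for all $g\in G$, provided that $\G\neq\emptyset$.

Burness and Giudici verified this for several families. Chen and Du \cite{CD} proved that $\si(G)$ has diameter at most two when the socle is $\PSL(2,q)$. Burness and Huang \cite{BH} proved the conjecture for that socle and for almost simple groups with soluble stabilizers. Lee and Popiel \cite{LP} treated most affine groups with stabilizers of sporadic type. Rizzoli and Thomas \cite{RT}, who also survey the other known cases, then showed that Conjecture~\ref{BG} is false for groups of affine, product and twisted wreath type.

It is therefore natural to look for a condition under which the conjecture holds for primitive groups of every type. Our main theorem gives one that involves only the degree and the order.

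\begin{theorem}\label{main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a nonregular primitive group of degree $n$ such that
$$|G_\a|\le n^{c/\log\log n}.$$
Then $b(G)=2$, $|\G|\ge (1-1/\log n)\,n$, and $\G\cap\G^g\ne\emptyset$ for all $g\in G$.

On the other hand, there are primitive groups with $n\to\infty$, $b(G)=2$ and $|G_\a|=n^{(2+o(1))/\log\log n}$ for which $|\G|/n\to 0$.
\end{theorem}

Thus, up to the constant in the exponent, $n^{1/\log\log n}$ is the order of stabilizer at which random pairs can cease to be bases. Every counterexample to Conjecture~\ref{BG}, and every primitive group with $b(G)\ge3$, has a stabilizer of order greater than $n^{c/\log\log n}$. Also, since $|\G|$ is a multiple of $|G_\a|$, the Saxl graph of {\em every} primitive group with $b(G)=2$ has valency at least $n^{c/\log\log n}$.

We use the probabilistic method of Cameron and Kantor \cite{CK} and Liebeck and Shalev \cite{LS99}, as is done in \cite{BG}. The difficulty is to count the elements with many fixed points when nothing is known about the stabilizer except its order. For linear groups the count is as follows.

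\begin{theorem}\label{count}
There is an absolute constant $C$ with the following property. Let $H\ne1$ be an irreducible subgroup of $\GL(d,q)$, and let $u>0$. Then the number of $g\in H$ with ${\rm rank}(g-1)\le ud$ is at most $|H|^{Cu\log(2\log|H|)}$. If $H$ is a primitive linear group, then it is at most $|H|^{Cu}$.
\end{theorem}

This is an analogue for groups of the bounds for the number of small cuts in a graph \cite{KS} and for the number of light words in a linear code \cite{KPS}. The analysis of primitive linear groups through the generalized Fitting subgroup follows \cite{GM,LS02}. The passage to imprimitive groups is an entropy argument along a stabilizer chain.

Beyond the range of Theorem~\ref{main} a random pair need not be a base. For a large class of groups we can still prove the conjecture with a constant exponent.

\begin{theorem}\label{wreath}
There is an absolute constant $c>0$ with the following property. Let $X$ be a nonregular primitive group on $\Delta$ which is
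\begin{enumerate}
\item[\rm(a)] affine, with $X_\d$ a primitive linear group; or
\item[\rm(b)] of simple diagonal type; or
\item[\rm(c)] almost simple, but not an alternating or symmetric group acting on partitions.
\end{enumerate}
Let $P\le S_m$ be transitive, where $m\ge1$, and suppose that $|X_\d|\le|\Delta|^c$ and $|P|\le|\Delta|^{cm}$. Then every nonregular primitive group $G\le X\wr P$, in product action on $\Delta^m$, has $b(G)=2$ and satisfies Conjecture~\ref{BG}. In particular, this holds for $G=X\wr P$ whenever $|G_\a|\le n^c$.
\end{theorem}

The exponent here cannot exceed $\frac12$, because $\PGL(2,q)$ has no regular suborbit on the cosets of ${\rm D}_{2(q+1)}$, see \cite[Section 3.1.3]{CD}. We have not been able to prove that $|G_\a|\le n^c$ suffices for all primitive groups. Nor do we settle the two problems posed in \cite{RT}, namely whether Conjecture~\ref{BG} holds for all almost simple and diagonal groups, and whether $\si(G)$ always has diameter at most three. Theorems~\ref{main} and~\ref{count} are proved in Section 3, and Theorem~\ref{wreath} in Section 4. The proofs depend on the classification of finite simple groups, but not on any computer calculation.

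\section{Preliminary Results}
All groups are finite, and $T$ always denotes a nonabelian simple group. We write $\C_G(x)$ for a centralizer, $\Z(G)$ for the center and $\fpr(g)$ for the proportion of points fixed by a permutation $g$. Elements of $L\wr S_m$ are written as $(l_1,\dots,l_m)\pi$. Constants implied by $O(\cdot)$ are absolute.

We need the O'Nan-Scott theorem in the following form.

\begin{prop}\label{ons}{\rm \cite{LPS}}
Let $G$ be primitive of degree $n$, with point stabilizer $H$. Then one of the following holds.
\begin{enumerate}
\item[\rm(i)] $G=V{:}H$ is affine, with $H$ irreducible on $V=\FF_p^d$.
\item[\rm(ii)] $\soc(G)=T^m$, the group $H\le\Aut(T)\wr S_m$ is transitive on the $m$ factors, and the normalizer in $H$ of a factor induces on it a group $L\ge\Inn(T)$.
\item[\rm(iii)] $\soc(G)=T$ and $H\cap T\ne1$.
\item[\rm(iv)] $\soc(G)=T^m$ with $m\ge2$, and $G\le X\wr P$ acts on $\Delta^m$. Here $X$ is primitive on $\Delta$ with socle $T$, and $P\le S_m$ is the transitive group induced by $H$.
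\item[\rm(v)] $G$ has two minimal normal subgroups, and $|H|\ge n$.
\end{enumerate}
\end{prop}

Case (ii) consists of the remaining simple diagonal groups, the product type groups built from them, and the twisted wreath products.

\begin{prop}\label{simple}
The following statements hold for every $T$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{AG,LOST}} $T$ is generated by two elements, and every element of $T$ is a commutator.
\item[\rm(ii)] {\rm\cite[Theorem 1.1]{LS01}} There is an absolute constant $a\geq 1$ such that $B^k=T$ for every normal subset $B$ of $T$ with $|B|>1$ and every integer $k\ge a\log|T|/\log|B|$.
\item[\rm(iii)] {\rm\cite[Chapter 5]{KL}} $|\Out(T)|=|T|^{o(1)}$ as $|T|\to\infty$.
\item[\rm(iv)] {\rm\cite[Chapter 5]{KL}} For each $d_0$ there is $c_2>0$ such that, unless $T$ is alternating of degree at least $d_0$ or classical of dimension at least $d_0$, every proper subgroup of $T$ has index at least $|T|^{c_2}$.
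\end{enumerate}
\end{prop}

For $x\in\PGL(V)$, let $\nu(x)$ be the codimension of a largest eigenspace of a preimage of $x$, taken over the algebraic closure.

\begin{prop}\label{classical}
There is an absolute constant $c_1>0$ such that the following statements hold whenever $T$ is classical and its natural module $V$ has sufficiently large dimension $d$.
\begin{enumerate}
\item[\rm(i)] {\rm\cite[Lemma 3.4]{LS99}, \cite[Section 3]{Bur}} Let $x\in\Aut(T)$ have prime order. Then $|x^T|\ge|T|^{c_1\nu(x)/d}$ if $x\in\PGL(V)$, and $|x^T|\ge|T|^{c_1}$ otherwise.
\item[\rm(ii)] {\rm\cite{Asch}, \cite[Chapter 4]{KL}} If $T\le G\le\Aut(T)$ and $H$ is a maximal subgroup of $G$ not containing $T$, then $|H\cap T|\ge d$.
\end{enumerate}
\end{prop}

Part (ii) is read off from the structure of the geometric subgroups. For the other maximal subgroups it holds because $H\cap T$ is irreducible.

\begin{prop}\label{perm}
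Let $P\le S_k$ be transitive.
\begin{enumerate}
\item[\rm(i)] {\rm\cite{Mar}} If $P$ is primitive and does not contain $A_k$, then $|P|<50k^{\sqrt k}$.
\item[\rm(ii)] {\rm\cite[Theorem 1.2]{DHM}} The $k$ points can be coloured with at most $48|P|^{1/k}$ colours so that only the identity of $P$ preserves the colouring.
\end{enumerate}
\end{prop}

For a transitive group $G$ with $H=G_\a$, put $\hat Q(G)=\sum\fpr(g)$, where $g$ runs over the elements of prime order in $H$. The next lemma is standard, see \cite{BG,LS99}.

\begin{lem}\label{prob}
Let $G$ be transitive and nonregular.
\begin{enumerate}
\item[\rm(i)] $|\G|\ge(1-\hat Q(G))n$. If $\hat Q(G)<\frac12$, then $b(G)=2$ and $\G\cap\G^g\ne\emptyset$ for all $g\in G$.
\item[\rm(ii)] If $M$ is a transitive normal subgroup of $G$, then $\fpr(g)=|g^M\cap H|/|g^M|$ for all $g\in G$.
\end{enumerate}
\end{lem}
\demo Each point outside $\G$ is fixed by an element of prime order in $H$, which gives (i). For (ii), count in two ways the pairs consisting of an element of $g^M$ and a point fixed by it.\qed

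A {\em length} on a group $X$ is a class function $\s:X\to[0,1]$ that vanishes exactly at the identity and satisfies $\s(g^{-1})=\s(g)$ and $\s(gh)\le\s(g)+\s(h)$. Note that $\s([g,x])\le2\s(g)$ for all $x$. We use three lengths:
\begin{enumerate}
\item[(1)] on a permutation group, the proportion of points moved by $g$;
\item[(2)] on $\GammaL(V)$, the ratio ${\rm rank}(g-1)/\dim V$, computed over the prime field;
\item[(3)] on $\Aut(T)$, the ratio $\log|T:\C_T(g)|/\log|T|$.
\end{enumerate}
When the function $\s$ is understood, we put $X(u)=\{g\in X\mid\s(g)\le u\}$.

\begin{lem}\label{sum}
Let $X\ne1$, let $\s:X\to[0,1]$ vanish exactly at the identity, and let $\mu$ be its least nonzero value. Suppose that $|X(u)|\le2^{\k u}$ for all $u>0$. Then $\mu\ge1/\k$, and for $\ld\ge2\k$ we have
$$\sum_{g\ne1}2^{-\ld\s(g)}\le2^{-(\ld-2\k)\mu}.$$
In particular, if $\ld\ge4\k$, then the sum is at most $2^{-\ld\mu/2}\le\frac14$.
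\end{lem}
\demo List the elements as $g_1=1,g_2,\dots$ in increasing order of $\s$. Then $j\le|X(\s(g_j))|$, so $\s(g_j)\ge(\log j)/\k$. For $j\ge2$ the $j$th term is therefore at most $j^{-2}2^{-(\ld-2\k)\mu}$, and $\sum_{j\ge2}j^{-2}<1$.\qed

Finally, $\Ent$ denotes Shannon entropy. If a random variable $\xi$ takes values in a finite set $\Lambda$ and $w$ is a real function on $\Lambda$, then Jensen's inequality gives
\begin{equation}\label{gibbs}
\Ent(\xi)\le\EE\,w(\xi)+\log\sum_{x\in\Lambda}2^{-w(x)}.
\end{equation}

\section{Proof of Theorem \ref{main}}
Throughout this section $G$ is a nonregular primitive group of degree $n$. We put
$$H=G_\a,\qquad N=\log n,\qquad h=\log|H|\ge1.$$
We shall deduce Theorem~\ref{main} from the following more precise statement.

\begin{theorem}\label{precise}
There are absolute constants $C_1,c_0>0$ such that if $N\ge C_1h\log(2h)$, then $\hat Q(G)\le2^{-c_0N/h}$.
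\end{theorem}

We may take $C_1$ as large as we please. Then both $n$ and $N/h$ are large, so a bounded factor in an estimate for $\hat Q(G)$ can be absorbed by decreasing $c_0$. Case (v) of Proposition~\ref{ons} is excluded by the hypothesis. The counting results are collected in Subsection 3.1, cases (i)--(iv) are treated in Subsections 3.2--3.5, and the proof is completed in Subsection 3.6.

\subsection{Elements of small length}
Our goal here is Theorem~\ref{count}, together with the variants needed for groups with nonabelian socle. We treat quasisimple groups first, then primitive linear groups, and then subgroups of wreath products. Put $C_0=8(a+1)$, with $a$ as in Proposition~\ref{simple}(ii).

\begin{lem}\label{quasi}
Let $X$ be a group with a length $\s$, let $S\le X$ be quasisimple, and put $T=S/\Z(S)$. Suppose that $\s(x)+\s(y)\ge1$ whenever $S=\lg x,y\rg$. Then the elements of $X(u)$ that normalize $S$ induce at most $|T|^{C_0u}$ automorphisms of $T$.
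\end{lem}
\demo Let $B_v$ be the image of $S(v)$ in $T$. It is a normal subset containing $1$. Suppose that $|B_v|>1$. By Proposition~\ref{simple}(ii), $B_v^k=T$ for some $k\le(a+1)\log|T|/\log|B_v|$. Hence a generating pair of $T$ lifts to two elements of $S$ of length at most $kv$. These generate $S$, since $S$ is perfect, and so $2kv\ge1$. It follows that
$$|B_v|\le|T|^{2(a+1)v},$$
and this is also true if $|B_v|=1$.

Now fix generators $x,y$ of $S$. The automorphism of $T$ induced by $g\in X(u)$ is determined by the images of $[x,g]$ and $[y,g]$, and these lie in $B_{2u}$. So there are at most $|B_{2u}|^2\le|T|^{C_0u}$ such automorphisms.\qed

Call a group $L$ with a length {\em tame} if $|K(u)|\le|K|^{C_0u}$ for every subnormal subgroup $K$ of $L$ and every $u>0$. The trivial group is tame.

\begin{lem}\label{aut}
We have $|\Aut(T)(u)|\le|T|^{C_0u}$. Every group $L$ with $\Inn(T)\le L\le\Aut(T)$ is tame.
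\end{lem}
\demo If $T=\lg x,y\rg$, then $\C_T(x)\cap\C_T(y)=1$, and so $\s(x)+\s(y)\ge1$. Apply Lemma~\ref{quasi}, and note that every nontrivial subnormal subgroup of $L$ contains $\Inn(T)$.\qed

\begin{lem}\label{prim}
Let $W$ be a vector space over a finite field $F$, and let $F^*\le L\le\GammaL(W)$. Suppose that $L$ is irreducible and preserves no decomposition of $W$ as a direct sum of two or more nonzero $F$-subspaces. Then $L$ is tame.
\end{lem}
\demo Since $F^*\le L$, the group $L$ is irreducible over the prime field. Let $R\le\GL(W)$ be normal in $L$. The homogeneous components of $R$ over the prime field are preserved by $F^*$, so they are $F$-subspaces. By Clifford's theorem there is only one of them. Consequently,
\begin{equation}\label{nofix}
\hbox{a nontrivial normal subgroup of such an $R$ fixes no nonzero vector.}
\end{equation}

Let $A\ge F^*$ be maximal among the abelian normal subgroups of $L$, and put $D=\C_L(A)\le\GL(W)$. By (\ref{nofix}), every nontrivial element of $A$ has length $1$. Let $E$ be the Fitting subgroup of $D$. By the choice of $A$, every characteristic abelian subgroup of $E$ lies in $A$, and $\Z(E)=A$. If $E$ had class $e\ge3$, then $\g_{e-1}(E)$ would be abelian and hence central, which is impossible. Thus $E'\le A$.

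Every element of $E\setminus A$ has a nontrivial commutator in $A$, so every nontrivial element of $E$ has length at least $\frac12$. Therefore every $g\in L$ with $\s(g)<\frac14$ centralizes $E$, and in particular lies in $D$.

The components of $L$ are those of $D$. Let $S$ be one of them. By (\ref{nofix}), applied to the product of all components, $S$ fixes no nonzero vector. Hence $\s(x)+\s(y)\ge1$ whenever $S=\lg x,y\rg$. If $S^g\ne S$, then $[[g,x],y]=[x,y]$ for all $x,y\in S$, and so $\s([x,y])\le4\s(g)$. By Proposition~\ref{simple}(i), $S$ is generated by two commutators. Therefore $\s(g)\ge\frac18$.

Now let $K$ be subnormal in $L$. The required bound is trivial if $u\ge\frac18$, so let $u<\frac18$. The elements of $K(u)$ centralize $E$ and normalize every component. They centralize the components not contained in $K$, because $K$ is subnormal. Let $S_1,\dots,S_r$ be the components contained in $K$. If $g,g'\in K(u)$ induce the same automorphism on each $S_j/\Z(S_j)$, then they do so on each $S_j$. In that case $g'g^{-1}\in D$ centralizes the generalized Fitting subgroup of $D$, and so lies in $\Z(E)=A$. Its length is less than $1$, so $g=g'$. Lemma~\ref{quasi} now gives
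$$|K(u)|\le\prod_j|S_j/\Z(S_j)|^{C_0u}\le|K|^{C_0u}.$$
\qed

Let $L$ have a length $\s$. For $g=(l_1,\dots,l_m)\pi\in L\wr S_m$, put
$$\s_i(g)=\begin{cases}\s(l_i)&\hbox{if }i^\pi=i,\\ 1&\hbox{otherwise,}\end{cases}
\qquad\qquad \s^*(g)=\frac1m\sum_{i=1}^m\s_i(g).$$
Conjugation permutes the values $\s_i(g)$, so $\s^*$ is a class function. We write $X^*(u)=\{g\in X\mid\s^*(g)\le u\}$. The next lemma is the key step.

\begin{lem}\label{key}
Let $L$ be tame. Let $Y\le L\wr S_m$ be transitive on the coordinates, and suppose that the stabilizer in $Y$ of each coordinate induces $L$ on it. Let $X\ne1$ be normal in $Y$, and let $\mu\in(0,1]$ be a lower bound for the lengths of the nontrivial entries of elements of $X\cap L^m$. Then there is a number $\b$ with
$$1\le\b\le\min\{C_0\log|X|,\ 2m/\mu\}$$
such that $\s^*(g)\ge1/\b$ for all $1\neq g\in X$, and for all $u>0$,
$$\log|X^*(u)|\le u\bigl(4C_0\log|X|+2\b\log(2\b)\bigr).$$
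\end{lem}
\demo Let $P$ be the image of $X$ in $S_m$, and put $X_0=X\cap L^m$. Let $o_i$ be the size of the orbit of $i$ under the pointwise stabilizer of $1,\dots,i-1$ in $P$, and set
$$K_i=\{l_i\mid(l_1,\dots,l_m)\in X_0,\ l_1=\dots=l_{i-1}=1\}.$$
Then $\prod o_i=|P|$ and $\prod|K_i|=|X_0|$. The group $K_i$ is normal in the $i$th projection of $X_0$, which is normal in $L$. So $K_i$ is subnormal in $L$.

Put $I=\{i\mid o_i>1\}$ and $J=\{i\mid K_i\ne1\}$. For $i\in J$, let $\mu_i$ be the least length of a nontrivial element of $K_i$. Then $\mu_i\ge\mu$, and $1/\mu_i\le C_0\log|K_i|$ by tameness and Lemma~\ref{sum}. Hence
$$\b:=|I|+\sum_{i\in J}1/\mu_i$$
satisfies the stated bounds. Also $|I|+|J|\le\b$.

\vskip 3mm
(1) {\it The least length.} Let $1\ne g\in X$. Either $g$ moves a point of $I$, or $g\in X_0$ and its first nontrivial entry lies in $K_i$ for some $i\in J$. In both cases
$$\sum_{i\in I}\s_i(g)+\sum_{i\in J}\s_i(g)/\mu_i\ge1.$$
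Average this inequality over the $Y$-conjugates of $g$. Since $Y$ is transitive, each $\s_i$ has average $\s^*(g)$, and we get $\b\s^*(g)\ge1$. In particular, $X^*(u)=\{1\}$ for $u<1/\b$. From now on let $u\ge1/\b$, and put $t=\log\b$.

Choose $g=(l_1,\dots,l_m)\pi$ uniformly at random from $X^*(u)$. This set is invariant under conjugation by $Y$, so
\begin{equation}\label{marg}
\EE\,\s_i(g)=\EE\,\s^*(g)\le u\qquad\hbox{for every }i.
\end{equation}
We expose $1^\pi,\dots,m^\pi,l_1,\dots,l_m$ in this order. By the chain rule, $\log|X^*(u)|=\Ent(g)$ is the sum of the resulting conditional entropies.

\vskip 3mm
(2) {\it The permutation.} Given $1^\pi,\dots,(i-1)^\pi$, there are at most $o_i$ possibilities for $i^\pi$. So there is no contribution unless $i\in I$. For $i\in I$, apply (\ref{gibbs}) with $w(i)=0$ and $w(j)=t+\log o_i$ for $j\ne i$. The sum in (\ref{gibbs}) is at most $1+2^{-t}$. By (\ref{marg}), the probability that $i^\pi\ne i$ is at most $u$. Thus the contribution is at most
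$$u(t+\log o_i)+2^{1-t}.$$

(3) {\it The entries.} Given $\pi,l_1,\dots,l_{i-1}$, the entry $l_i$ lies in a known coset $K_il$. So there is no contribution unless $i\in J$. For $i\in J$, put
$$\ld_i=4C_0\log|K_i|+2t/\mu_i.$$
If $i^\pi\ne i$, then the entropy of $l_i$ is at most $\log|K_i|\le\ld_i\s_i(g)$. If $i^\pi=i$, choose $l$ of least length in its coset. For $k\in K_i$ we then have $\s(k)\le\s(kl)+\s(l)\le2\s(kl)$. By Lemma~\ref{sum}, with $\k=C_0\log|K_i|$,
$$\sum_{k\in K_i}2^{-\ld_i\s(kl)}\le1+\sum_{1\ne k\in K_i}2^{-\ld_i\s(k)/2}\le1+2^{-t}.$$
Apply (\ref{gibbs}) with $w=\ld_i\s$, and average over the exposed data. By (\ref{marg}), the contribution is at most $u\ld_i+2^{1-t}$.

\vskip 3mm
Adding the contributions, we obtain
$$\log|X^*(u)|\le u\bigl(4C_0\log|X|+2\b t\bigr)+\b2^{1-t}.$$
The last term equals $2$, which is at most $2\b u$. The lemma follows.\qed

Taking $L=1$ and $X=Y$, we see that a transitive permutation group $P\ne1$ satisfies
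\begin{equation}\label{trans}
\log|P(u)|=O\bigl(u\log|P|\log(2\log|P|)\bigr),
\end{equation}
and that its nontrivial elements have length at least $1/(C_0\log|P|)$.

\begin{lem}\label{linear}
Let $V$ have dimension $d$ over a finite field $F$. Let $Y$ be irreducible with $F^*\le Y\le\GammaL(V)$, and let $1\ne X\le\GL(V)$ be normal in $Y$. Then there is a number $\b$ with $1\le\b\le\min\{C_0\log|X|,2d\}$ such that $\s(g)\ge1/(2\b)$ for all $1\ne g\in X$, and
$$\log|X(u)|\le u\bigl(8C_0\log|X|+4\b\log(2\b)\bigr).$$
\end{lem}
\demo Choose a decomposition $V=W_1\oplus\dots\oplus W_m$ into nonzero $F$-subspaces permuted by $Y$, with $m$ as large as possible. Then $Y$ is transitive on the summands, and the group $L$ induced on $W_1$ by its stabilizer is tame by Lemma~\ref{prim}. Identifying the summands by elements of $Y$, we get $Y\le L\wr S_m$ as in Lemma~\ref{key}. The entries of elements of $X\cap L^m$ are $F$-linear, so we may take $\mu=1/\dim_FW_1=m/d$.

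A cycle of length $e\ge2$ on the summands contributes at least $(e-1)\dim W_1\ge\frac e2\dim W_1$ to the rank of $g-1$. Hence $\s^*(g)\le2\s(g)$, and Lemma~\ref{key} gives the result.\qed

\f{\bf Proof of Theorem~\ref{count}}\hskip10pt Apply Lemma~\ref{linear} with $X=H$ and $Y=H\FF_q^*$. If $H$ is primitive, apply Lemma~\ref{prim} with $L=H\FF_q^*$ instead.\qed

\subsection{$\soc(G)=\ZZ_p^d$}
\begin{lem}\label{affine}
Theorem~\ref{precise} holds in case {\rm(i)} of Proposition~\ref{ons}.
\end{lem}
\demo For $g\in H$ we have $\fpr(g)=2^{-N\s(g)}$. By Lemma~\ref{linear}, $|H(u)|\le2^{\k u}$ with $\k=O(h\log(2h))$, and every nontrivial element of $H$ has length at least $1/(2C_0h)$. If $C_1$ is large, then $N\ge4\k$, and Lemma~\ref{sum} gives $\hat Q(G)\le2^{-N/(4C_0h)}$.\qed

\subsection{$\soc(G)=T^m$ and $\Inn(T)\le L$}
Here $H\le\Aut(T)\wr S_m$, and $\s^*$ is formed from the length on $\Aut(T)$. The first lemma will be used again in Section 4.

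\begin{lem}\label{socle}
Let $G$ be as in case {\rm(ii)} of Proposition~\ref{ons}. Suppose that $|H^*(u)|\le2^{\k u}$ for all $u>0$ and that $N\ge12\k$. Then $\hat Q(G)\le2^{-N\mu/6}\le\frac14$, where $\mu$ is the least nonzero value of $\s^*$ on $H$.
\end{lem}
\demo Put $M=T^m$, and let $g\in H$. On the product of $e\ge2$ factors permuted cyclically by $g$, the centralizer of $g$ has order at most $|T|$, and so has index at least $|T|^{e/2}$. On a factor normalized by $g$, the index is $|T|^{\s_i(g)}$. Hence
$$|g^M|\ge|M|^{\s^*(g)/2}\ge2^{N\s^*(g)/2}.$$
Also $g^M\cap H\subseteq H^*(\s^*(g))$. By Lemma~\ref{prob}(ii),
$$\fpr(g)\le2^{-(N/2-\k)\s^*(g)}\le2^{-N\s^*(g)/3}.$$
Now apply Lemma~\ref{sum} with $\ld=N/3$.\qed

\begin{lem}\label{diag}
Theorem~\ref{precise} holds in case {\rm(ii)} of Proposition~\ref{ons}.
\end{lem}
\demo Identifying the factors by elements of $H$, we may assume that $H\le L\wr S_m$. The group $L$ is tame by Lemma~\ref{aut}. Lemma~\ref{key}, with $X=Y=H$, shows that we may take $\k=O(h\log(2h))$ in Lemma~\ref{socle}, and that $\mu\ge1/(C_0h)$ there. So $\hat Q(G)\le2^{-N/(6C_0h)}$ if $C_1$ is large.\qed

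\subsection{$\soc(G)=T$}
For use in product actions, we prove a stronger statement in terms of $h_0=\log|H\cap T|$. Since $1\le h_0\le h$, it implies Theorem~\ref{precise} in case (iii) of Proposition~\ref{ons}.

\begin{theorem}\label{almost}
There are absolute constants $C_2,c_3>0$ with the following property. Let $G$ be almost simple with socle $T$, and suppose that $N\ge C_2h_0$. If $G$ is an alternating or symmetric group acting on partitions, suppose also that $N\ge C_2h_0\log(2h_0)$. Then $\hat Q(G)\le2^{-c_3N/h_0}\le\frac14$.
\end{theorem}
\demo We first fix a large absolute constant $d_0$, and then choose $C_2$ large in terms of $d_0$. We have $\log|T|=N+h_0$ and $|H|\le2^{h_0}|\Out(T)|$. By Proposition~\ref{simple}(iii), for any fixed $\varepsilon>0$ we may therefore assume that
\begin{equation}\label{small}
|H|\le|T|^\varepsilon\qquad\hbox{and}\qquad n\ge|T|^{1-\varepsilon}.
\end{equation}
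We use Lemma~\ref{prob}(ii) with $M=T$, and distinguish three cases.

\vskip 3mm
(1) {\it $T$ is neither alternating of degree at least $d_0$ nor classical of dimension at least $d_0$.} By Proposition~\ref{simple}(iv), $|g^T|\ge|T|^{c_2}$ for all $1\ne g\in H$. Hence (\ref{small}) gives
$$\hat Q(G)\le|H|^2|T|^{-c_2}\le2^{-c_2N/2}.$$

(2) {\it $T=A_k$ with $k\ge d_0$.} If $H$ were intransitive on the $k$ letters, then maximality would give $n\le2^k$, contrary to (\ref{small}). So $H$ is transitive. Since $h\le2h_0$, it follows from (\ref{trans}) that $|H(u)|\le2^{\k u}$ with $\k=O(h_0\log(2h_0))$, and that nontrivial elements of $H$ have length at least $1/(2C_0h_0)$.

If $H$ is imprimitive, then $G$ acts on partitions, and $N\ge20\k$ by hypothesis. If $H$ is primitive, then $\k=O(\sqrt k\log^2k)$ by Proposition~\ref{perm}(i), and again $N\ge20\k$.

Let $g\in H$ have prime order $r$ and move $s=rj$ letters. Then
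$$|g^T|\ge\frac{k!}{2\,(k-s)!\,r^jj!}\ge\frac{(k/e)^s}{2k^{s/2}}\ge k^{s/4}\ge|T|^{\s(g)/4},$$
where $e$ is the base of the natural logarithm. Thus $\fpr(g)\le2^{-(N/4-\k)\s(g)}\le2^{-N\s(g)/5}$, and Lemma~\ref{sum} gives $\hat Q(G)\le2^{-N/(20C_0h_0)}$.

\vskip 3mm
(3) {\it $T$ is classical, with natural module $V$ of dimension $d\ge d_0$ over $F$.} Let $Y$ be the full preimage of $H\cap\PGammaL(V)$ in $\GammaL(V)$. We claim that $Y$ is irreducible. Otherwise $H$ fixes a proper nonzero subspace, or $T$ is linear and $H$ fixes a pair of such subspaces. There are at most $4|F|^{d^2/4}$ subspaces of any given dimension. So the maximality of $H$ gives $n\le4|F|^{d^2/4}$ in the first case and $n\le16|F|^{d^2/2}$ in the second. In both cases $n\le|T|^{2/3}$, contrary to (\ref{small}).

Put $H_0=H\cap\PGL(V)$. Let $\cal S$ be the set of elements $x\in H_0$ of prime order with $\nu(x)<d/4$. By Proposition~\ref{classical}(i), the elements of prime order outside $\cal S$ contribute at most
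$$|H|^2|T|^{-c_1/4}\le2^{-c_1N/8}$$
to $\hat Q(G)$. So we may assume that ${\cal S}\ne\emptyset$.

For $x\in\cal S$, the eigenvalue belonging to the largest eigenspace of a preimage of $x$ in $\GL(V)$ is Galois invariant, and so lies in $F$. Hence $x$ has a unique preimage $\hat x$ with $\s(\hat x)=\nu(x)/d$, and $\hat x$ has the same order as $x$. The elements $\hat x$ generate a normal subgroup $X$ of $Y$. All determinants of elements of $X$ have order dividing $|H_0|$, so $X$ contains at most $d|H_0|$ scalars. We have $|H_0|\le d|H\cap T|$, and $d\le|H\cap T|$ by Proposition~\ref{classical}(ii). Therefore
$$|X|\le d|H_0|^2\le|H\cap T|^5.$$
By Lemma~\ref{linear}, every nontrivial element of $X$ has length at least $1/(10C_0h_0)$, and $|X(u)|\le2^{\k u}$ with
$$\k=40C_0h_0+8d\log(4d).$$
Since $N\ge d^2/5$ and $N\ge C_2h_0$, the choice of $d_0$ and $C_2$ gives $\k\le c_1N/5$.

For $x\in\cal S$, the map $y\mapsto\hat y$ embeds $x^T\cap H$ in $X(\s(\hat x))$. By Proposition~\ref{classical}(i),
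$$\fpr(x)\le2^{-(c_1N-\k)\s(\hat x)}\le2^{-\frac45c_1N\s(\hat x)}.$$
By Lemma~\ref{sum}, the set $\cal S$ contributes at most $2^{-c_1N/(25C_0h_0)}$ to $\hat Q(G)$.

\vskip 3mm
In each case $\hat Q(G)\le2\cdot2^{-2c_3N/h_0}$ for a suitable $c_3>0$ independent of $C_2$. Taking $C_2\ge2/c_3$ completes the proof.\qed

\subsection{$G\le X\wr P$ with $X$ almost simple}
\begin{lem}\label{product}
Theorem~\ref{precise} holds in case {\rm(iv)} of Proposition~\ref{ons}.
\end{lem}
\demo Take $\a=(\d,\dots,\d)$, so that $T_\d^m\le H\le X_\d\wr P$. Put $N_0=\log|\Delta|=N/m$ and $h_0=\log|T_\d|\ge1$. Then $h\ge mh_0$, and so
$$N_0/h_0\ge N/h\ge C_1\log(2h)\ge C_1\log(2h_0).$$
For large $C_1$, Theorem~\ref{almost} gives $\hat Q(X)\le2^{-c_3N/h}$. Since $m\le h$, we get
\begin{equation}\label{local}
m\hat Q(X)\le2^{-c_3N/(2h)}.
\end{equation}
Also $|X_\d|\le|\Delta|^{1/4}$, by Proposition~\ref{simple}(iii).

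Let $g=(l_1,\dots,l_m)\pi\in H$ have prime order, and let $\pi$ move $s=m\s(\pi)$ coordinates. If $i^\pi=i$, then $l_i$ is trivial or has prime order. On a nontrivial cycle of $\pi$, a fixed point of $g$ is determined by one of its coordinates. Hence
$$\fpr(g)\le|\Delta|^{-s/2}\prod_{i^\pi=i}\fpr(l_i).$$
There are at most $|\Delta|^{s/4}$ choices for the entries at the moved coordinates. Summing over $g$, and allowing for the identity, we get
$$1+\hat Q(G)\le\bigl(1+\hat Q(X)\bigr)^m\sum_{\pi\in P}2^{-N\s(\pi)/4}.$$
Since $\log|P|\le h$, it follows from (\ref{trans}) and Lemma~\ref{sum} that the last sum is at most $1+2^{-N/(8C_0h)}$ when $C_1$ is large. Together with (\ref{local}), this proves the lemma.\qed

\subsection{End of the proof}
Theorem~\ref{precise} follows from Lemmas~\ref{affine}, \ref{diag} and~\ref{product} and Theorem~\ref{almost}.

\vskip 3mm
\f{\bf Proof of Theorem~\ref{main}}\hskip10pt Let $c\le\min\{c_0,1/C_1,1/4\}$, and suppose that $h\le cN/\log N$. Since $h\ge1$, we have $N>2$, and so $2h\le N$. Therefore
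$$N\ge c^{-1}h\log N\ge C_1h\log(2h).$$
Theorem~\ref{precise} gives $\hat Q(G)\le2^{-c_0N/h}\le1/N<\frac12$. The first assertion now follows from Lemma~\ref{prob}(i).

For the second, let $p\ge5$ be a prime and put $m=p^2$. Let $H=\ZZ_2\wr\ZZ_m$ act on $V=\FF_p^m$ by sign changes and cyclic shifts. The coordinate lines are pairwise nonisomorphic modules for the group of sign changes, and they are permuted transitively. So $H$ is irreducible, and $G=V{:}H$ is primitive. The vector $(1,2,\dots,2)$ has trivial stabilizer in $H$, so $b(G)=2$. A vector with a zero coordinate is fixed by a sign change, so
$$|\G|/n\le(1-1/p)^{p^2}\to0\qquad\hbox{as }p\to\infty.$$
Finally, $h=m+\log m$ and $N=\frac12m\log m$, and hence $h=(2+o(1))N/\log N$.\qed

\section{Proof of Theorem \ref{wreath}}
Let $X$ and $P$ be as in the theorem, with $c$ sufficiently small. Since $X$ is nonregular, $|\Delta|\ge2^{1/c}$ is large. We first show that most pairs are bases for $X$, and then use a random colouring of its orbitals to pass to the wreath product.

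\begin{lem}\label{basic}
We have $\hat Q(X)\le\frac14$.
\end{lem}
\demo Put $H=X_\d$ and $N=\log|\Delta|$, so that $\log|H|\le cN$. In case (a), Lemma~\ref{prim} gives $|H(u)|\le2^{C_0cNu}$, and we apply Lemma~\ref{sum} with $\ld=N$. Case (c) is covered by Theorem~\ref{almost}.

In case (b), write $\soc(X)=T^k$, so that $N=(k-1)\log|T|$. Then $\Inn(T)\le H\le\Aut(T)\times R$, where $R\le S_k$ is the group induced on the factors. Since $|T|\le|H|$, we have $k>1/c$. In particular $k>2$, so $R$ is primitive and $X$ is as in case (ii) of Proposition~\ref{ons}. For $g=(l,\dots,l)\pi\in H$,
$$\s^*(g)=\s(\pi)+(1-\s(\pi))\s(l)\ge\max\{\s(\pi),\s(l)\}.$$
By Lemma~\ref{aut}, $|H^*(u)|\le|T|^{C_0u}|R(u)|$.

If $A_k\le R$, then $|R(u)|\le k^{uk}\le|R|^{2u}\le2^{2cNu}$. Otherwise $\log|R(u)|=O(u\sqrt k\log^2k)$, by (\ref{trans}) and Proposition~\ref{perm}(i). Since $\log|T|\le cN$, $k\le N$ and $k>1/c$, in both cases $|H^*(u)|\le2^{Nu/12}$ when $c$ is small. Now apply Lemma~\ref{socle}.\qed

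Let $\cal R$ be the set of regular orbitals of $X$, that is, its orbits on ordered bases of size two. Write $[\d,\g]$ for the orbital containing $(\d,\g)$. By Proposition~\ref{perm}(ii), there is a map $f:\{1,\dots,m\}\to\{1,\dots,D\}$ with $D\le48|\Delta|^c$ that is preserved only by the identity of $P$.

\begin{lem}\label{colour}
There are maps $\varphi_1,\varphi_2:{\cal R}\to\{1,\dots,D\}$ with the following property. For all $\d_1,\d_2\in\Delta$ and $j\in\{1,\dots,D\}$, there is $\g\in\Delta$ such that $[\d_t,\g]\in\cal R$ and $\varphi_t([\d_t,\g])=j$ for $t=1,2$.
\end{lem}
\demo Fix $\d_1,\d_2$ and $j$. By Lemmas~\ref{basic} and~\ref{prob}(i), at least $|\Delta|/2$ points $\g$ satisfy $[\d_1,\g],[\d_2,\g]\in\cal R$. For each $t$, a given orbital equals $[\d_t,\g]$ for at most $|\Delta|^c$ points $\g$. So we can greedily select at least $\frac14|\Delta|^{1-c}$ of these points in such a way that, for each $t$, their orbitals $[\d_t,\g]$ are distinct.

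Choose all values of $\varphi_1$ and $\varphi_2$ independently and uniformly at random. The selected points then have the required property independently, each with probability $D^{-2}$. The probability that none has it is at most
$$\exp\Bigl(-\frac{|\Delta|^{1-3c}}{4\cdot48^2}\Bigr).$$
For $c\le\frac14$ and $|\Delta|$ large, this is less than $1/(|\Delta|^2D)$. Hence some choice works for all triples $(\d_1,\d_2,j)$.\qed

\f{\bf Proof of Theorem~\ref{wreath}}\hskip10pt Let $\a_1,\a_2\in\Delta^m$, and write $\a_{t,i}$ for the $i$th coordinate of $\a_t$. By Lemma~\ref{colour}, there is $\g=(\g_1,\dots,\g_m)$ such that
$$[\a_{t,i},\g_i]\in{\cal R}\quad\hbox{and}\quad\varphi_t([\a_{t,i},\g_i])=f(i)\qquad\hbox{for all $t$ and $i$}.$$
Suppose that $g=(x_1,\dots,x_m)\pi\in X\wr P$ fixes $\a_t$ and $\g$. Then $x_i$ maps $(\a_{t,i},\g_i)$ to the corresponding pair in position $i^\pi$. These two pairs therefore lie in the same orbital, and so $f(i^\pi)=f(i)$ for all $i$. Hence $\pi=1$. Each $x_i$ now fixes a base for $X$, so $g=1$.

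Thus $\{\a_1,\g\}$ and $\{\a_2,\g\}$ are bases for $X\wr P$, and so also for $G$. This shows that $b(G)=2$ and that $\g$ is a common neighbour of $\a_1$ and $\a_2$. Finally, if $G=X\wr P$, then $|G_\a|=|X_\d|^m|P|$, so the inequality $|G_\a|\le n^c$ implies both order conditions of the theorem.\qed

\begin{thebibliography}{99}
\small
\bibitem{Asch} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\it Invent. Math.} {\bf 76} (1984), 469--514.

\bibitem{AG} M. Aschbacher and R. Guralnick, Some applications of the first cohomology group, {\it J. Algebra} {\bf 90} (1984), 446--460.

\bibitem{Bur} T.C. Burness, Fixed point ratios in actions of finite classical groups, II, {\it J. Algebra} {\bf 309} (2007), 80--138.

\bibitem{BG} T.C. Burness and M. Giudici, On the Saxl graph of a permutation group, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 168} (2020), 219--248.

\bibitem{BH} T.C. Burness and H.Y. Huang, On the Saxl graphs of primitive groups with soluble stabilisers, {\it Algebr. Comb.} {\bf 5} (2022), 1053--1087.

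\bibitem{CK} P.J. Cameron and W.M. Kantor, Random permutations: some group-theoretic aspects, {\it Combin. Probab. Comput.} {\bf 2} (1993), 257--262.

\bibitem{CD} H. Chen and S. Du, On the Burness-Giudici conjecture, arXiv preprint (2020).

\bibitem{DHM} H. Duyan, Z. Halasi and A. Mar\'oti, A proof of Pyber's base size conjecture, {\it Adv. Math.} {\bf 331} (2018), 720--747.

\bibitem{GM} D. Gluck and K. Magaard, Base sizes and regular orbits for coprime affine permutation groups, {\it J. London Math. Soc.} {\bf 58} (1998), 603--618.

\bibitem{HLM} Z. Halasi, M.W. Liebeck and A. Mar\'oti, Base sizes of primitive groups: bounds with explicit constants, {\it J. Algebra} {\bf 521} (2019), 16--43.

\bibitem{KS} D.R. Karger and C. Stein, A new approach to the minimum cut problem, {\it J. ACM} {\bf 43} (1996), 601--640.

\bibitem{KPS} S. Khanna, A. Putterman and M. Sudan, Code sparsification and its applications, {\it Proc. ACM-SIAM Symposium on Discrete Algorithms} (2024).

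\bibitem{KL} P. Kleidman and M. Liebeck, {\it The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LP} M. Lee and T. Popiel, Saxl graphs of primitive affine groups with sporadic point stabilisers, arXiv:2108.02470.

\bibitem{LOST} M.W. Liebeck, E.A. O'Brien, A. Shalev and P.H. Tiep, The Ore conjecture, {\it J. Eur. Math. Soc.} {\bf 12} (2010), 939--1008.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, On the O'Nan-Scott theorem for finite primitive permutation groups, {\it J. Austral. Math. Soc. Ser. A} {\bf 44} (1988), 389--396.

\bibitem{LS99} M.W. Liebeck and A. Shalev, Simple groups, permutation groups, and probability, {\it J. Amer. Math. Soc.} {\bf 12} (1999), 497--520.

\bibitem{LS01} M.W. Liebeck and A. Shalev, Diameters of finite simple groups: sharp bounds and applications, {\it Ann. of Math.} {\bf 154} (2001), 383--406.

\bibitem{LS02} M.W. Liebeck and A. Shalev, Bases of primitive linear groups, {\it J. Algebra} {\bf 252} (2002), 95--113.

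\bibitem{Mar} A. Mar\'oti, On the orders of primitive groups, {\it J. Algebra} {\bf 258} (2002), 631--640.

\bibitem{RT} A. Rizzoli and A.R. Thomas, Common neighbour conjectures for Saxl graphs fail at every base size, arXiv:2609.01367.
\end{thebibliography}
\end{document}
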